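\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\diam}{\operatorname{diam}}
\newenvironment{pf}{\noindent{\bfseries Proof:}}{\par\smallskip QED\par\medskip}

\begin{document}

\title[The Special Homeomorphism is generic]
{A short proof that the Special Homeomorphism of the Cantor set is generic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strong Rohlin property, homeomorphisms of the Cantor set,
generic conjugacy class}
\subjclass[2020]{Primary 37B05; Secondary 22A05, 54E52}

\begin{abstract}
Akin, Glasner and Weiss constructed a homeomorphism $T$ of the Cantor set
whose conjugacy class is a dense $G_\delta$. We give a short, self-contained
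proof of their theorem. For an explicit sequence of clopen partitions, a single
formula shows that the conjugates of $T$ by cell-preserving homeomorphisms are
dense in a neighborhood of $T$. Baire's theorem does the rest.
\end{abstract}

\maketitle

\section*{Introduction}

A Polish group has the \emph{Rohlin property} when one of its conjugacy classes
is dense, and the \emph{strong Rohlin property} when one of them is a dense
$G_\delta$. For the homeomorphism group $H(X)$ of a Cantor space, the first
property was established in \cite{GW} and \cite{AHK}, and the second by Kechris
and Rosendal \cite{KR}. Akin, Glasner and Weiss \cite{AGW} then identified the
generic class as that of an explicit map $T=T(D,C)$, their \emph{Special
Homeomorphism}. They build an inverse system of finite graphs, prove that every
map from $T$ onto a term of the system lifts to later terms, and show that this
Lifting Property characterizes $T$.

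The existence of a generic class has since been reproved several times.
Kwiatkowska \cite{K} amalgamates finite spirals and takes a projective
Fra\"{\i}ss\'e limit. Bernardes and Darji \cite{BD} combine an approximation
theorem with a criterion for conjugacy to characterize the class by its finite
graphs; see also \cite{Sh} and the survey \cite{A}. Doucha \cite{D} and Doucha,
Melleray and Tsankov \cite{DMT} use a general criterion in terms of projectively
isolated subshifts. Some of these arguments reach well beyond a single
homeomorphism. On the other hand, after an existence proof it is a further task
to recognize $T$ as a member of the class.

In this note we prove the theorem of \cite{AGW}, including the identification
of the class, by working with $T$ alone. The construction of $T$ supplies a
sequence of finer and finer clopen partitions. For each of them we show that the
conjugates of $T$ by homeomorphisms preserving every cell are dense in a
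neighborhood of $T$. This comes down to the formula (\ref{rho}). For the trivial
partition it says that the class of $T$ is dense, and a short category argument
then shows that the class is a $G_\delta$. We need no amalgamation, no inverse
system of graphs and no back-and-forth construction. Nor do we analyze arbitrary
maps from $T$ onto unions of finite spirals, which is the laborious step in
\cite{AGW}. The outside results used are Baire's theorem and Brouwer's
characterization of the Cantor set.

The ingredients are not new. The map $T$, the finite spirals, the retractions
$r_j$, the eventually periodic paths and the use of the Cantor factor to
duplicate a spiral all come from \cite{AGW}. The three kinds of path in a finite
spiral appear there and in \cite{K}. That local density of a dense orbit makes it
a $G_\delta$ is the turbulence criterion of \cite[Proposition 1.4]{KR}, applied
for instance to dendrites in \cite{Du}. We prove the case we need by the nested
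set argument of the open mapping theorem, with open sets modeled on those in
\cite[Theorem 3.3]{AGW}. What we add is the direct verification of local density
for $T$, which makes the remaining machinery unnecessary. The locally compact
Rohlin group of \cite{AGW} is a separate matter and is not discussed.

\section{Spirals and Boxes}

We first recall the objects of \cite[Section 1]{AGW}. Let
$\Theta=\varprojlim \Z/n!\Z$, a compact group containing $\Z$ as a dense
subgroup. The \emph{spiral} is the compact space
\[
\Sigma=\{(k,k):k\in\Z\}\cup(\{-\infty,+\infty\}\times\Theta)
\ \subset\ (\Z\cup\{\pm\infty\})\times\Theta
\]
with the homeomorphism $\tau(x,t)=(x+1,t+1)$, where $\pm\infty+1=\pm\infty$.
We identify $k$ with $(k,k)$. Then $\Z$ is dense in $\Sigma$, because every
residue class is unbounded in both directions. Define three self-maps of
$\Sigma$ by
\[
e_-(x,t)=(-\infty,t),\qquad e_0(x,t)=(x,t),\qquad e_+(x,t)=(+\infty,t).
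\]

Graphs are finite and directed, and a \emph{path} is a sequence of vertices
$(p(k))_{k\in\Z}$ such that each $(p(k),p(k+1))$ is an edge. For $n\ge1$ put
\[
\pi_n(x,t)=\begin{cases}
(-,\ t \bmod n!) & \text{if } x\le -n,\\
x & \text{if } -n<x<n,\\
(+,\ t \bmod n!) & \text{if } x\ge n,
\end{cases}
\]
and let $\pi_0$ be the constant $0$. The \emph{finite spiral} $\Sigma_n$ is the
graph with vertices $\pi_n(s)$ and edges $(\pi_n(s),\pi_n(\tau s))$, for
$s\in\Sigma$. Thus $\Sigma_0$ is a single loop. For $n\ge1$ the graph consists
of two cycles of length $n!$ and a one-way bridge from the first to the second,
passing through $0$.

\begin{lem}\label{paths}
\begin{enumerate}
\item[(a)] Every path in $\Sigma_n$ is a translate of $\pi_ne_\sigma|_\Z$ for
some $\sigma\in\{-,0,+\}$. If the path visits $0$, we can take $\sigma=0$.
\item[(b)] If every vertex of a graph has an incoming and an outgoing edge,
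then every edge lies on a path which is eventually periodic in both directions.
\item[(c)] Such a path $p$ extends to a continuous map on $\Sigma$, also
written $p$, and the pairs $(p(s),p(\tau s))$, $s\in\Sigma$, are exactly the
edges it traverses.
\end{enumerate}
\end{lem}

\begin{pf}
(a) This is trivial for $n=0$. For $n\ge 1$ a path either stays in one cycle or
crosses the bridge exactly once, and in the latter case it is determined by the
time at which it visits $0$.

(b) Fix a successor and a predecessor for each vertex, and follow these choices
forward and backward from the given edge.

(c) For large $m$ the path factors through $\pi_m|_\Z$, which gives the
extension. The last assertion holds because $\Z$ is dense in $\Sigma$.
\end{pf}

Let $C\subset[0,1]$ be the middle thirds set. Say that a gap of $C$ has
\emph{generation} $i$ if its length is $3^{-i}$. Let $\J$ be the set of gaps of
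odd generation, and let $D=C\cup\bigcup\J$. In each $j=(j_-,j_+)\in\J$ choose a
strictly increasing sequence $(a_{j,k})_{k\in\Z}$ tending to $j_\pm$ as
$k\to\pm\infty$. The union $K$ of $C$ and these sequences is compact and totally
disconnected. The map $f$ which fixes $C$ pointwise and sends $a_{j,k}$ to
$a_{j,k+1}$ is an increasing bijection of $K$, hence a homeomorphism. Put
\begin{gather*}
Z=(C\times\Theta)\cup\{(a_{j,k},k):j\in\J,\ k\in\Z\},\qquad X=Z\times C,\\
T(a,t,c)=(f(a),t+1,c).
\end{gather*}
The points $a_{j,k}$ are isolated in $K$, so $Z$ is closed in $K\times\Theta$.
Hence $X$ is a Cantor space, and $T$ is a homeomorphism of it. This is the system
$(X(D,C),T(D,C))$ of \cite{AGW}, as embedded there in
$[0,1]\times\Theta\times C$. A homeomorphism isomorphic to $T$ is called
\emph{Special}.

For $j\in\J$ define $r_j:X\to\Sigma$ by
\[
r_j(a,t,c)=\begin{cases}
(-\infty,t) & \text{if } a\le j_-,\\
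(k,t) & \text{if } a=a_{j,k} \text{ (so that } t=k),\\
(+\infty,t) & \text{if } a\ge j_+.
\end{cases}
\]
This map is continuous and satisfies $r_jT=\tau r_j$.

Now we cut $X$ into pieces. For $n\ge0$, an \emph{$n$-block} is one of the
closed intervals that remain when the gaps of generations $2,4,\dots,2n$ are
deleted from $[0,1]$. The only $0$-block is $[0,1]$. For $n\ge1$, each interval
of length $9^{-n}$ in stage $2n$ of the construction of $C$ abuts a gap of
generation $2n$. So an $n$-block $U$ is either one such interval or two of them
joined by a member of $\J$. In all cases the midpoint of $U$ lies in a gap
$j(U)\in\J$, and $U\setminus j(U)$ consists of two intervals of length at most
$9^{-n}$, each containing a gap of generation $2n+2$. Consequently the leftmost
$(n+1)$-block $U_-$ in $U$ lies to the left of $j(U)$, and the rightmost one,
$U_+$, lies to its right. Write $U_0=U$ and $r_U=r_{j(U)}$.

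For a block $U$ and a nonempty clopen set $V\subset C$, the \emph{box}
\[
[U,V]=\{(a,t,c)\in X: a\in U,\ c\in V\}
\]
is clopen and $T$-invariant, and $r_U$ maps it onto $\Sigma$. From the position
of $U_\pm$ we get
\begin{equation}\label{ends}
r_U=e_\sigma\, r_{U_\sigma}\quad\text{on }[U_\sigma,V],
\qquad \sigma\in\{-,0,+\}.
\end{equation}

Fix a metric $d$ on $X$. A \emph{labeling} is a continuous map $\phi$ from $X$
onto a finite set, and its \emph{mesh} $|\phi|$ is the largest diameter of a
fiber. For $S\in H(X)$ let $R(\phi,S)$ be the graph on $\phi(X)$ with edges
$(\phi(x),\phi(Sx))$, $x\in X$. Each of its vertices has an incoming and an
outgoing edge.

Let $\B_n$ be the partition of $X$ into the boxes $[U,V]$, where $U$ is an
$n$-block and $V$ is one of the $2^n$ pieces of $C$ at stage $n$ of its
construction. Define the labeling $\phi_n:X\to\B_n\times\Sigma_n$ by
\[
\phi_n(x)=(B,\pi_n r_U(x))\qquad\text{for } x\in B=[U,V]\in\B_n .
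\]

\begin{lem}\label{standard}
The graph $R(\phi_n,T)$ is the disjoint union of the finite spirals
$\{B\}\times\Sigma_n$, $B\in\B_n$. The labeling $\phi_0$ is constant, and
$|\phi_n|\to0$.
\end{lem}

\begin{pf}
Only the last assertion is not immediate. Put
\[
\eta_n=\sup_{j\in\J}\ \max(a_{j,-n}-j_-,\ j_+-a_{j,n}).
\]
Since only finitely many gaps exceed any given positive length, $\eta_n\to0$.
On a fiber of $\phi_n$, $n\ge 1$, the coordinate $a$ varies by at most
$9^{-n}+\eta_n$, the coordinate $t$ is constant modulo $n!$, and $c$ varies by
at most $3^{-n}$.
\end{pf}

\section{The Local Density Lemma}

Give $G=H(X)$ the topology of uniform convergence. For a labeling $\phi$ and
$S\in G$ let
\[
N(\phi,S)=\{S'\in G: R(\phi,S')=R(\phi,S)\}.
\]
This set is clopen, since $\phi S'$, and with it $R(\phi,S')$, is a locally
constant function of $S'$. If $S'\in N(\phi,S)$ and $x\in X$, then some $y$ has
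$\phi(y)=\phi(x)$ and $\phi(Sy)=\phi(S'x)$. Thus $d(x,y)\le|\phi|$ and
$d(S'x,Sx)\le|\phi|+d(Sy,Sx)$. By uniform continuity of $S$, the sets
$N(\phi,S)$ shrink to $S$ as $|\phi|\to0$. Note also that
\begin{equation}\label{conj}
R(\phi,hSh^{-1})=R(\phi h,S)\qquad\text{for } h\in G.
\end{equation}

Let $G_n=\{h\in G:\phi_nh=\phi_n\}$. This is an open, hence closed, subgroup of
$G$, and $G_0=G$.

\begin{lem}[The Local Density Lemma]\label{density}
For every $n\ge0$, the closure of $\{hTh^{-1}:h\in G_n\}$ is the clopen set
$N(\phi_n,T)$.
\end{lem}

\begin{pf}
By (\ref{conj}) these conjugates lie in $N(\phi_n,T)$. Conversely, let
$S\in N(\phi_n,T)$. Take a labeling $\chi:X\to W$, of mesh as small as we please,
such that $\phi_n=\xi\chi$ for some map $\xi$. It suffices to find a labeling
$\rho:X\to W$ with
\begin{equation}\label{goal}
\xi\rho=\phi_n\qquad\text{and}\qquad R(\rho,T)=R(\chi,S).
\end{equation}
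Indeed, all nonempty clopen subsets of $X$ are homeomorphic, so there is then an
$h\in G$ with $\chi h=\rho$. It satisfies $\phi_nh=\xi\rho=\phi_n$, and
$hTh^{-1}\in N(\chi,S)$ by (\ref{conj}).

The map $\xi$ carries $R(\chi,S)$ onto $R(\phi_n,S)=R(\phi_n,T)$. So by Lemma
\ref{standard}, $R(\chi,S)$ is the disjoint union of the subgraphs $\Gamma_B$
lying over the finite spirals $\{B\}\times\Sigma_n$. We define $\rho$ on one box
$B=[U,V]\in\B_n$ at a time, and write $\Sigma_n$ for $\{B\}\times\Sigma_n$.

By Lemma \ref{paths}(b), choose eventually periodic paths $p_1,\dots,p_m$ in
$\Gamma_B$ which together traverse all its edges. By Lemma \ref{paths}(a) we may
translate them so that
\[
\xi p_i=\pi_n e_{\sigma_i},\qquad \sigma_i\in\{-,0,+\}.
\]
This holds on $\Z$, and so on $\Sigma$ by continuity. One of the paths passes
over the vertex $0$, so we may assume that $\sigma_1=0$. Split $V$ into nonempty
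clopen sets $V_1,\dots,V_m$. The boxes $B_i=[U_{\sigma_i},V_i]$ are disjoint
subsets of $B$, and we put
\begin{equation}\label{rho}
\rho=\begin{cases}
p_i\, r_{U_{\sigma_i}} & \text{on } B_i,\quad i=1,\dots,m,\\
p_1\, r_U & \text{on the rest of } B.
\end{cases}
\end{equation}

On $B_i$ we have
$\xi\rho=\pi_ne_{\sigma_i}r_{U_{\sigma_i}}=\pi_nr_U=\phi_n$ by (\ref{ends}). On
the rest of $B$ we have $\xi\rho=\pi_nr_U=\phi_n$ because $\sigma_1=0$. All the
pieces in (\ref{rho}) are clopen and $T$-invariant, and $r_jT=\tau r_j$. Hence
$\rho$ is continuous, and by Lemma \ref{paths}(c) each pair $(\rho(x),\rho(Tx))$
with $x\in B$ is an edge of $\Gamma_B$. Every edge of $p_i$ arises in this way,
since $r_{U_{\sigma_i}}$ maps $B_i$ onto $\Sigma$. Doing this for every $B$ gives
a map $\rho$ onto $W$ which satisfies (\ref{goal}).
\end{pf}

\section{The conjugacy class is a dense $G_\delta$}

We measure diameters in $G$ with the usual complete metric
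\[
\sup_x d(gx,hx)+\sup_x d(g^{-1}x,h^{-1}x),
\]
for which each left translation is uniformly continuous. Let $\A$ be the family
of all cosets $gG_n$. It is countable, because $gG_n$ is determined by $n$ and
the labeling $\phi_ng^{-1}$. Its members are clopen, and they form a base for the
topology of $G$ because $|\phi_n|\to0$. For $A\in\A$ put
\[
F(A)=\overline{\{hTh^{-1}:h\in A\}} .
\]
Then $F(gA)=gF(A)g^{-1}$, so Lemma \ref{density} shows that \emph{every $F(A)$
is clopen}. Since $\phi_0$ is constant, it also shows that $F(G)=G$.

\begin{theo}[Akin, Glasner and Weiss]\label{main}
The Special Homeomorphisms of any Cantor space form a single conjugacy class,
which is a dense $G_\delta$ in its homeomorphism group. In particular, all the
other conjugacy classes together form a set of first category.
\end{theo}

\begin{pf}
All Cantor spaces are homeomorphic, so it is enough to consider the class of $T$
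in $G$. For $A\in\A$ and rational $\epsilon>0$ let
\[
L(A,\epsilon)=(G\setminus F(A))\ \cup\
\bigcup\{F(A'):A'\in\A,\ A'\subset A,\ \diam A'<\epsilon\}.
\]
This set is open. It is dense, because the sets $A'$ cover $A$, so that the union
on the right contains the dense subset $\{hTh^{-1}:h\in A\}$ of $F(A)$. By
Baire's theorem the intersection $L$ of all the $L(A,\epsilon)$ is a dense
$G_\delta$. We show that it is the conjugacy class of $T$.

Let $S\in L$. Starting with $A_0=G$, the definition of $L$ yields cosets
$A_0\supset A_1\supset A_2\supset\cdots$ with $S\in F(A_k)$ and
$\diam A_k\to0$. By completeness they have a common point $h$. Choose
$h_k\in A_k$ with $h_kTh_k^{-1}\to S$. As $h_k\to h$, we get $S=hTh^{-1}$. So $L$
is contained in the class of $T$.

Next let $S\in L$ and $g\in G$, and suppose that $gSg^{-1}\in F(A)$. Then
$S\in F(g^{-1}A)$, so $S\in F(A')$ for cosets $A'\subset g^{-1}A$ of arbitrarily
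small diameter. For these, $gSg^{-1}\in F(gA')$, and the cosets $gA'\subset A$
also have arbitrarily small diameter. Thus $gSg^{-1}\in L$.

So $L$ is a nonempty, conjugation invariant subset of the class of $T$, and
therefore it is the whole class.
\end{pf}

We conclude by returning to the arbitrary maps onto finite spirals which the
proof avoided. Up to a symmetry of $T$, the graph $R(\phi_n,T)$ arises in only
one way.

\begin{cor}
If $\psi:X\to\B_n\times\Sigma_n$ is a labeling with $R(\psi,T)=R(\phi_n,T)$,
then $\psi=\phi_nu$ for some $u\in G$ which commutes with $T$.
\end{cor}

\begin{pf}
Choose $g\in G$ with $\phi_ng=\psi$. By (\ref{conj}), $gTg^{-1}$ lies in
$N(\phi_n,T)=F(G_n)$, and it also lies in $L$. Starting the nested sequence above
with $A_0=G_n$ gives $h\in G_n$ such that $gTg^{-1}=hTh^{-1}$. Take $u=h^{-1}g$.
\end{pf}

\end{document}
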